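# Short proofs of the control theorems for faithful prime ideals in abelian group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tushev proved that, over a finitely generated field of characteristic zero, every faithful prime ideal in the group algebra of an abelian group of finite rank with Chernikov torsion subgroup has a finitely generated controller. From this and Roseblade's Theorem D he deduced Brookes' control theorem in characteristic zero. We give short, self-contained proofs of both results. The first follows by minimizing a positive integer, and the second follows from Cramer's rule. We use neither Kummer theory nor any earlier control theorem.

## 1. Introduction

Let $k$ be a field, $G$ an abelian group and $P$ an ideal of $kG$. The ideal $P$ is *faithful* if $G\cap(1+P)=1$. A subgroup $L$ *controls* $P$ if $P=(P\cap kL)kG$. The *controller* $c(P)$ is the intersection of all subgroups that control $P$. A subgroup $B$ is *dense* if $G/B$ is torsion. *Rank* means torsion-free rank, so $G$ has finite rank exactly when it has a finitely generated dense subgroup. We write $\pi(G)$ for the set of primes that occur as orders of elements of $G$.

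**Theorem 1.** *Let $k$ be a finitely generated field and $G$ an abelian group of finite rank with $\pi(G)$ finite. If $\operatorname{char}k=\ell>0$, assume also that $G/B$ has no element of order $\ell$ for some finitely generated dense subgroup $B$. Then every faithful prime ideal $P$ of $kG$ is controlled by a finitely generated subgroup. In particular, $c(P)$ is finitely generated.*

A Chernikov group involves only finitely many primes. So the characteristic zero case contains the main result of Tushev's paper [T1, Theorem 3.1]. The other principal result of that paper, [T1, Theorem 4.4], is the following.

**Theorem 2.** *Let $k$ be any field of characteristic zero, $G$ a torsion-free abelian group of finite rank, $\Gamma$ a group acting on $G$, and $P$ a faithful prime ideal of $kG$. Suppose that for each $\gamma\in\Gamma$ there is a finitely generated dense subgroup $B$ with $P\cap kB=P^\gamma\cap kB$. Then $P$ is controlled by the subgroup $\Delta$ of elements of $G$ with finite $\Gamma$-orbit.*

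### Previous proofs

Segal [S1, Theorem 1.1] proved Theorem 1 for minimax groups. The proof in [T1] has three stages. It derives a linear independence theorem for radicals, of the type proved by Kneser [K], from Kummer theory and the irreducibility criterion for binomials. It then analyses multiplicative groups of fields. Finally it adjoins roots of unity, in a descending induction on primes, until the independence theorem applies.

The most recent proof I know is [T2, Theorem 3.2.1]. It covers groups of finite total rank that, when $\operatorname{char}k=\ell>0$, have no infinite $\ell$-section; these satisfy the hypotheses of Theorem 1. That proof uses Kummer theory and May's theorem [M] on multiplicative groups of abelian extensions to reduce to the minimax case, and then quotes Segal's theorem.

For finitely generated $G$, Theorem 2 is essentially Roseblade's Theorem D [R], which builds on Bergman's work on logarithmic limit sets [Be]; see also Bieri and Groves [BG]. Brookes [Br, Theorem A] stated the finite rank version in all characteristics, but it is false in positive characteristic. Corrections by Brookes and Segal appear in [S2]. The proof of Theorem 2 in [T1] reduces to minimax $G$ and cyclic $\Gamma$, applies Theorem 1 and a refinement of it over infinite cyclotomic extensions, and then quotes Roseblade's theorem. Groves [G] treats invariant ideals, under additional assumptions, by combining [BG] with Segal's theorem.

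### What is new

The theorems are known, and the contribution is the two proofs.

* For Theorem 1 we do not construct a field over which the radicals become independent. We show that a certain ratio $[K(L):K]/[L:H]$ is always a positive **integer**, and that any subgroup $L$ minimizing it controls $P$. Integrality needs only one field embedding and one norm. Kummer theory, the criterion for binomials, degrees of cyclotomic fields, and the theorems of Kneser, May and Segal are not used.
* For Theorem 2 we show directly that every minimal linear relation among elements of $G$ is supported on a single coset of $\Delta$. There is no reduction on $k$, $G$ or $\Gamma$, and Theorem 1 is not used. Roseblade's theorem in characteristic zero becomes a consequence instead of an input.

Some ingredients have antecedents. Lemma 4 is classical. Lemma 5 is in the tradition of Kneser [K] and Greither and Harrison [GH], and Perucca [P] gives an exact formula comparing degree and index for radical extensions. Lemma 6 is a weak form of a theorem of Evertse and Zannier [EZ], and its proof follows the Wronskian method of Voloch [V] and Brownawell and Masser [BM]. I claim no priority for the statements of the lemmas. All are proved in full below.

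We use basic field theory, including the extension of embeddings, valuations and (in characteristic zero) derivations to algebraic extensions. The only other input, needed for Theorem 1 alone, is the easy half of Dirichlet's unit theorem: *for a finite set $S$ of primes of a number field, the group of $S$-units is finitely generated.*

## 2. Set-up

As in [T1], let $\Omega$ be an algebraic closure of the field of fractions of $kG/P$. Since $P$ is faithful, we may regard $G$ as a subgroup of $\Omega^*$, and $P$ is the kernel of the natural map $kG\to\Omega$. The field $\Omega$ is algebraic over $k(B)$ for every dense subgroup $B$. Let $\mu$ be the group of roots of unity in $\Omega$, and let $\mu_n=\{\zeta\in\mu:\zeta^n=1\}$.

Given $L\le G$, each $\alpha\in kG$ can be written as $\sum_t\alpha_t t$, where $\alpha_t\in kL$ and $t$ runs over a transversal of $L$. This gives the following criterion.

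> $(*)$ If the $k$-spans in $\Omega$ of the cosets of $L$ form a direct sum, then $L$ controls $P$.

Indeed, in that case $\alpha\in P$ forces $\alpha_t\in P$ for every $t$.

**Lemma 3.** *Let $K/k$ be a finitely generated field extension, $\overline K$ an algebraic closure of $K$, and $U\le \overline K^{\,*}$ a group of finite rank. There is a homomorphism $v=(v_1,\dots,v_r):\overline K^{\,*}\to\mathbb Q^r$, whose coordinates are valuations trivial on $k$, such that $v(K^*)$ is finitely generated and every element of $U\cap\ker v$ is algebraic over $k$.*

*Proof.* Start with $r=0$. Suppose that $U\cap\ker v$ contains an element $u$ transcendental over $k$. Complete $u$ to a transcendence basis of $\overline K/k$, generating a rational function field $F$. Extend the $u$-adic valuation of $F$ to $\overline K$ and append it to $v$. The new valuation has rational values, and its values on $K^*$ form a cyclic group because $KF/F$ is finite. It is nonzero at $u$, so the rank of $U\cap\ker v$ drops. Hence the process stops. ∎

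## 3. Proof of Theorem 1

**Lemma 4.** *If $K$ is a finitely generated field, then every subgroup $U\le K^*$ of finite rank is finitely generated.*

*Proof.* Apply Lemma 3 over the prime field. Since $v(U)$ is finitely generated, it suffices to treat $U_0=U\cap\ker v$. This group lies in the algebraic closure of the prime field in $K$, which is a finite field or a number field. In the first case $U_0$ is finite. In the second, a finitely generated dense subgroup of $U_0$ consists of $S$-units for some finite $S$. Then all of $U_0$ consists of $S$-units, so $U_0$ is finitely generated. ∎

Fix a set $\pi$ of primes. Let $\nu\le\mu$ be the group of roots of unity whose order is divisible by no prime in $\pi$. For subfields $K\subseteq E$ of $\Omega$, put
$$R(E/K)=\text{the torsion subgroup of }E^*\nu/K^*\nu .$$

**Lemma 5.** *If $E/K$ is finite and separable, and $\mu_{p^2}\subseteq K$ for all $p\in\pi$, then $R(E/K)$ is finite of order dividing $[E:K]$.*

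*Proof.* For an intermediate field $M$, the natural map $R(E/K)\to R(E/M)$ has kernel $R(M/K)$. By induction on $d=[E:K]$, we may therefore assume that $d>1$ and that no field lies strictly between $K$ and $E$.

Let $T$ be the torsion subgroup of $E^*/K^*$. It maps onto $R(E/K)$, because $\nu$ is torsion. Choose a $K$-embedding $\sigma:E\to\Omega$ other than the inclusion. The elements fixed by $\sigma$ form an intermediate field, which must be $K$. Hence $x\mapsto\sigma(x)/x$ embeds $T$ in $\mu$. So $T$ and its quotient $R(E/K)$ are locally cyclic, and it suffices to show that $R(E/K)$ has exponent dividing $d$.

Let $x\in E^*$ have finite order $n$ modulo $K^*$. All conjugates of $x$ over $K$ lie in $x\mu_n$, so taking the norm from $E$ to $K$ gives
$$x^d\in K^*\mu_n. \tag{1}$$
Suppose that $n=p^2$ with $p\in\pi$. Then (1) gives $x^d\in K^*$, so $p^2\mid d$. But $y=x^p$ satisfies $y\notin K$ and $y^p\in K$, so $E=K(y)$ and $d\le p$, a contradiction.

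Thus $T$ has no element of order $p^2$, and hence none of order divisible by $p^2$, for any $p\in\pi$. So in (1) we always have $\mu_n\subseteq K^*\nu$, and therefore $x^d\in K^*\nu$. ∎

*Proof of Theorem 1.* Take $\pi=\pi(G)$, so that $G\cap\nu=1$. Let $B$ be a finitely generated dense subgroup of $G$, chosen as in the hypothesis if $\operatorname{char}k>0$. Put
$$K=k\bigl(B,\ \mu_{p^2}:p\in\pi\bigr),\qquad H=G\cap K^*\nu\ \supseteq B .$$
The field $K$ is finitely generated, and $U=K^*\cap G\nu$ has finite rank. By Lemma 4, $U$ is finitely generated. Hence so is $H\cong H\nu/\nu=U\nu/\nu$.

Let $L$ be a finitely generated group with $H\le L\le G$. Every element of $L$ is a root of some $X^n-b$ with $b\in B$ and $n$ invertible in $k$, so $K(L)/K$ is finite and separable. By the definition of $H$, the finite group $L/H$ embeds in $R(K(L)/K)$. Lemma 5 shows that
$$\rho(L)=\frac{[K(L):K]}{[L:H]}$$
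is a positive integer. **Choose $L$ with $\rho(L)$ minimal.** For every finitely generated $L'$ with $L\le L'\le G$, we then have
$$[K(L'):K(L)]=\frac{\rho(L')}{\rho(L)}\,[L':L]\ \ge\ [L':L].$$
A transversal of $L$ in $L'$ spans $K(L')=K(L)[L']$ over $K(L)$. By the inequality, it is a basis. Since $L'$ is arbitrary, a transversal of $L$ in $G$ is linearly independent over $K(L)$. By $(*)$, $L$ controls $P$. Its subgroup $c(P)$ is therefore finitely generated. ∎

## 4. Proof of Theorem 2

Now let $k$ have characteristic zero. Let $C$ be the algebraic closure of $k$ in $\Omega$, and put $U=C^*G$. For $m\ge1$, define
$$S_m=\{(u_1,\dots,u_m)\in U^m:\ u_1+\dots+u_m=1,\ \text{the }u_i\text{ are linearly independent over }C\}.$$

**Lemma 6.** *The set $S_m$ is finite.*

*Proof.* Choose a transcendence basis $t_1,\dots,t_s$ of $\Omega/C$ and extend the derivations $\partial_j=\partial/\partial t_j$ to $\Omega$. Their common kernel is $C$, as one sees by differentiating minimal polynomials over $C(t_1,\dots,t_s)$. Let $\Theta$ be the finite set of products of fewer than $m$ of the $\partial_j$, with repetitions allowed and including the identity operator.

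*Step 1 (the Wronskian criterion). If $\mathbf u\in S_m$, then the vectors $\theta\mathbf u$, for $\theta\in\Theta$, span $\Omega^m$.*

Let $V_h$ be the $\Omega$-span of the derivatives of $\mathbf u$ of order at most $h$. Since $\dim V_0=1$, we have $V_h=V_{h+1}$ for some $h<m$. Then $V_h$ is stable under every $\partial_j$. Take the basis of $V_h$ in reduced row echelon form. A derivative of a basis vector lies in $V_h$ and vanishes in all pivot positions, so it is zero. Thus this basis lies in $C^m$. If $V_h\ne\Omega^m$, some nonzero linear form with coefficients in $C$ vanishes on $V_h$, and hence on $\mathbf u$. This contradicts the independence of the $u_i$.

*Step 2. There is a finite-dimensional $C$-subspace $W$ of $\Omega$ that contains $\theta(u)/u$ for all $u\in U$ and $\theta\in\Theta$.*

The map $u\mapsto\partial_j(u)/u$ is a homomorphism $U\to(\Omega,+)$ that kills $C^*$. Since $G$ has finite rank, its image spans a finite-dimensional space. The claim follows by induction on the order of $\theta$, using
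$$\frac{\partial_j\theta(u)}{u}=\partial_j\!\left(\frac{\theta(u)}{u}\right)+\frac{\theta(u)}{u}\cdot\frac{\partial_j(u)}{u}.$$

*Step 3 (Cramer's rule).* Let $\mathbf u\in S_m$. Differentiating $\sum u_i=1$ gives
$$\sum_{i=1}^m\frac{\theta(u_i)}{u_i}\,u_i=\theta(1)\qquad(\theta\in\Theta).$$
Regard this as a linear system for the $u_i$, with coefficients and right-hand sides in $W$. It has rank $m$ by Step 1. Let $W'$ be the $C$-span of all products of $m$ elements of $W$. This is a finite-dimensional space independent of $\mathbf u$. By Cramer's rule, each $u_i$ is a quotient of two nonzero elements of $W'$.

Apply Lemma 3 to the group $G$ and the field $k(B)$, where $B$ is any finitely generated dense subgroup. The valuations $v_j$ are trivial on $k$, hence on $C$, and $U\cap\ker v=C^*$. Elements with distinct $v_j$-values are linearly independent over $C$, so each $v_j$ takes only finitely many values on $W'\setminus\{0\}$. There are therefore only finitely many possibilities for $v(u_i)$, and so for the coset $u_iC^*$.

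These cosets determine $\mathbf u$. Indeed, if $\sum c_iu_i=1=\sum u_i$ with $c_i\in C$, then every $c_i=1$ by independence. ∎

*Proof of Theorem 2.* Let $\gamma\in\Gamma$. The hypothesis, applied to $\gamma^{-1}$, gives a dense subgroup $B$ such that $\alpha\in P\iff\alpha^\gamma\in P$ for all $\alpha\in kB$. So $b\mapsto b^\gamma$ defines a $k$-embedding $k(B)\to\Omega$. Extend it to an embedding $\sigma_\gamma:\Omega\to\Omega$. Then $\sigma_\gamma(C)=C$. Each $g\in G$ has a power in $B$, so
$$\sigma_\gamma(g)\in g^\gamma\mu. \tag{2}$$
Since $\mu\subseteq C^*$, it follows that $\sigma_\gamma(U)\subseteq U$ and $\sigma_\gamma(S_m)\subseteq S_m$ for all $m$.

Let $\{g_0,\dots,g_m\}\subseteq G$ be a minimal linearly dependent set over $C$, and put $a_i=g_i/g_0$. By minimality, there are $c_i\in C^*$ such that $(c_1a_1,\dots,c_ma_m)\in S_m$. By (2),
$$a_i^\gamma\ \in\ \frac{\sigma_\gamma(c_ia_i)}{\sigma_\gamma(c_i)}\,\mu .$$
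As $\gamma$ varies, the numerator takes finitely many values by Lemma 6. So does the denominator, because $c_i$ is algebraic over $k$. Since $G$ is torsion-free, each coset of $\mu$ contains at most one element of $G$. Hence $a_i$ has a finite $\Gamma$-orbit. We have shown that *every minimal $C$-dependent subset of $G$ lies in a single coset of $\Delta$.*

In each coset of $\Delta$, choose a basis of the $C$-span of that coset. The union of these bases contains no minimal dependent set, so it is linearly independent. Thus the $C$-spans of the cosets form a direct sum, and so do their $k$-spans. By $(*)$, $\Delta$ controls $P$. ∎

**Remark.** The known obstruction in characteristic $p$ (see [S2], [G]) is visible in Lemma 6: the pairs $\bigl(x^{p^n},(1-x)^{p^n}\bigr)$ are infinitely many solutions of $u_1+u_2=1$. Take $k=\mathbb F_p$, let $G$ be generated by all $p$-power roots of $x$ and $1-x$, and let $\Gamma$ be generated by the Frobenius map. The ideal $P$ of linear relations is then faithful, prime, invariant and nonzero, while $\Delta=1$. So Theorem 2 requires characteristic zero.
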